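\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title{Random rounding and small graphs of large odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1984, Kierstead, Szemer\'edi and Trotter proved that a graph of chromatic number $d+2$ and odd girth $g$ has at least $((g-1)/4d)^d$ vertices. Topological constructions, such as the generalized Mycielski graphs, have about $(g/2)^d$ vertices. The exponent of $g$ is therefore $d$, but the two bounds differ by a factor of roughly $d!$.

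We show that the topological constructions are far from optimal. For every odd $g\geq\max\{3,\sqrt d\}$ we give an explicit graph of chromatic number at least $d+2$ and odd girth at least $g$ on at most
\[
2\Bigl(e\,g\sqrt{2\ln(d+1)/d}\Bigr)^{d}
\]
vertices. This saves a factor of $(d!)^{1/2-o(1)}$. When the chromatic number and the odd girth are equal, the new order is essentially the square root of the old one. The proof applies the Borsuk--Ulam theorem to a sphere of probability measures on the vertex set, and then uses concentration of measure to find a monochromatic edge.

The method extends to signed graphs. It gives the same saving for the smallest signed graph of given negative girth and balanced chromatic number $d+1$, or, for even $d$, circular chromatic number at least $2d+2$.

Finally, we explain the gap that remains. Every Riemannian $d$-manifold with the Borsuk--Ulam property yields such graphs, of order controlled by its volume. As a consequence, a lower bound matching our construction would prove the systolic inequality for these manifolds with a constant of the optimal order $\sqrt d$.
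\end{abstract}

\section{Introduction}

Let $n(c,g)$ be the smallest order of a graph with chromatic number at least $c$ and odd girth at least $g$. Throughout, $g$ is odd and we write $c=d+2$. Answering a question of Erd\H{o}s, Kierstead, Szemer\'edi and Trotter \cite{KST84} proved that
\begin{equation}\label{eq:KST}
n(d+2,g)\geq\Bigl(\frac{g-1}{4d}\Bigr)^{d}.
\end{equation}
See \cite{BB12,KK22} for related lower bounds. The examples showing that the exponent $d$ is correct come from topology. Schrijver graphs \cite{S78} have about $(eg/2)^d$ vertices when $d$ is large and $g$ is much larger. Smaller examples are due to Stiebitz (see \cite{GJS04}). Starting from $K_2$ and applying the generalized Mycielski construction with $k$ layers $d$ times, one obtains a graph of chromatic number $d+2$ and odd girth $2k+1$ on
\begin{equation}\label{eq:Myc}
2k^d+k^{d-1}+\dots+k+1
\end{equation}
vertices. Random graphs need roughly $c^{\,g}$ vertices \cite{K95}, so they compete only when $g$ is at most about $c$.

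For $d=2$ these graphs are the quadrangulations $M_k(C_{2k+1})$ of the projective plane studied by Payan \cite{P92}, Van Ngoc and Tuza \cite{VT95} and Youngs \cite{Y96}. They are expected to be the smallest possible. This is known up to a factor of about $2$ \cite{J01}, and exactly among graphs without two disjoint odd cycles \cite{ES18}. Naserasr, Pujol and Wang \cite{NPW26} recently extended the underlying winding number argument to signed graphs. They ask for the order of the smallest signed graph of given negative girth whose circular chromatic number is at least $6$, and their examples again come from the projective plane.

Behind these questions is a general one: does topology give the smallest graphs? The bounds \eqref{eq:KST} and \eqref{eq:Myc} differ by a factor of $d^{\,d+o(d)}$. To our knowledge, no construction was known that beats \eqref{eq:Myc}, for large $k$, by more than a factor exponential in $d$. Here we prove that the answer is negative for large chromatic number, and by a wide margin. For $g\geq\max\{3,\sqrt d\}$,
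\begin{equation}\label{eq:main}
n(d+2,g)\leq 2\left(e\,g\sqrt{\frac{2\ln(d+1)}{d}}\right)^{d}.
\end{equation}
On a logarithmic scale this closes half of the gap. For example, it gives $n(c,c)\leq c^{\,c/2+o(c)}$, while the constructions above give $c^{\,c+o(c)}$.

The graphs are easy to describe. The vertices are the sequences of $M$ signs with at most $d$ sign changes, and two sequences are adjacent if they agree in at most $t$ positions. The odd girth is at least $M/t$, so we want $t$ small. The Borsuk--Ulam theorem naturally produces a $d$-dimensional face of the cube, and a direct argument pays for the diameter $d$ of that face. We pay only for the scale at which the face concentrates, which is $\sqrt{2d\ln(d+1)}$.

We do not improve the lower bound \eqref{eq:KST}, and our method says nothing new when $d=2$. We do show why the other half of the gap should be difficult. Improving $4d$ in \eqref{eq:KST} to $d^{1-\varepsilon}$ would improve, for manifolds with the Borsuk--Ulam property, the best known order of the constant in Gromov's systolic inequality \cite{G83,N22}. Matching \eqref{eq:main} would determine that order.

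Several ingredients have appeared elsewhere. We parametrize step functions by a sphere as in Hobby and Rice \cite{HR65}. Following the Borsuk--Ulam theorem by independent rounding is an idea from work on the discrepancy of non-additive functions, by Dupr\'e la Tour and Fujii \cite{DF25} and by Hollender, Manurangsi, Meka and Suksompong \cite{HMMS25}. What is added here is that the rounding can be confined to a very small vertex set, that it loses no color, and that it can be carried out on any manifold. Ideas from systolic geometry have been used for lower bounds on the number of vertices in \cite{ABHK,KK22}; our implication goes from graphs back to manifolds.

Terminology and tools are fixed in the next two subsections. Section~\ref{sec:setting} introduces the general setting. Lower bounds on chromatic numbers are proved for graphs in Section~\ref{sec:graphs} and for signed graphs in Section~\ref{sec:signed}. The constructions, including the proof of \eqref{eq:main}, are in Section~\ref{sec:examples}.

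\subsection{Signed graphs}

We use the conventions of \cite{NPW26}. A \emph{signed graph} has a sign $+$ or $-$ on each edge, and the sign of a cycle is the product of the signs of its edges. The \emph{negative girth} is the length of a shortest negative cycle. A set of vertices is \emph{balanced} if it induces no negative cycle. Equivalently, the edges it induces can all be made positive by \emph{switching} some of its vertices, that is, reversing the signs at those vertices. The \emph{balanced chromatic number} $\chi_b$ is the least number of balanced sets covering the vertices.

For $r\geq2$, a \emph{circular $r$-coloring} maps the vertices to the circle $\R/\Z$ so that the ends of a negative edge are at distance at least $\frac1r$ and the ends of a positive edge are at distance at most $\frac12-\frac1r$. The \emph{circular chromatic number} $\chi_c$ is the infimum of such $r$ \cite{NWZ21}.

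\subsection{Topology and concentration}

Let $X$ be a topological space with a continuous involution $y\mapsto -y$. We say that $X$ has the \emph{Borsuk--Ulam property in dimension $d$} if every continuous map $F:X\to\R^d$ with $F(-y)=-F(y)$ has a zero. The sphere $S^d$ has this property by the Borsuk--Ulam theorem \cite{M03}.

We also use the bounded differences inequality \cite{McD89}. Let $h$ be a function of at most $d$ independent random variables, and suppose that changing one variable changes $h$ by at most $1$. Then, for $s\geq0$,
\begin{equation}\label{eq:McD}
\Pr(h\geq \E h+s)\leq e^{-2s^2/d}\qquad\text{and}\qquad \Pr(h\leq \E h-s)\leq e^{-2s^2/d}.
\end{equation}

\section{General setting}\label{sec:setting}

An \emph{antipodal system} $\cA$ consists of a finite set $V$, an involution $v\mapsto -v$ of $V$, and a reflexive symmetric relation on $V$ called \emph{closeness}. We require that $-u$ is close to $-v$ whenever $u$ is close to $v$, and that no $v$ is close to $-v$. A \emph{chain} of length $\ell$ is a sequence $v_0,\dots,v_\ell$ in which consecutive terms are close. The \emph{width} of $\cA$ is the least length of a chain with $v_\ell=-v_0$.

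We associate two objects with $\cA$.
\begin{itemize}
\item The graph $G(\cA)$ has vertex set $V$, and $u$ is adjacent to $v$ if $u$ is close to $-v$. It has no loops.
\item The signed graph $\widehat G(\cA)$ has one chosen representative of each pair $\{v,-v\}$ as a vertex. Distinct representatives $u$ and $v$ are joined by a positive edge if $u$ is close to $v$, and by a negative edge if $u$ is close to $-v$. Changing a representative amounts to a switching.
\end{itemize}

\begin{observation}\label{obs:girth}
The odd girth of $G(\cA)$ and the negative girth of $\widehat G(\cA)$ are at least the width of $\cA$.
\end{observation}

\begin{proof}
If $v_0,\dots,v_\ell=v_0$ is an odd cycle of $G(\cA)$, then the elements $(-1)^iv_i$ form a chain from $v_0$ to $-v_0$. For a negative cycle of $\widehat G(\cA)$, replace $(-1)^i$ by the product of the signs of the first $i$ edges.
\end{proof}

A probability measure $\mu$ on $V$ is \emph{$q$-linked} if for all sets $A,B\subseteq V$ with $\mu(A),\mu(B)\geq\frac1q$, some element of $A$ is close to some element of $B$. A \emph{$(d,q)$-family} on $\cA$ is a family $(\mu_y)_{y\in X}$ of probability measures on $V$ such that:
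\begin{itemize}
\item $X$ has the Borsuk--Ulam property in dimension $d$;
\item for each $A\subseteq V$, the function $y\mapsto\mu_y(A)$ is continuous and $\mu_{-y}(A)=\mu_y(-A)$;
\item every $\mu_y$ is $q$-linked.
\end{itemize}

In the usual topological argument, all the elements in the support of $\mu_y$ are pairwise close. Being $q$-linked is a much weaker requirement, as the following standard consequence of \eqref{eq:McD} shows. We put
\[
t(d,q)=\bigl\lfloor\sqrt{2d\ln q}\bigr\rfloor .
\]

\begin{lemma}\label{lem:linked}
Let $q\geq2$ and let $\mu$ be a product measure on $\{0,1\}^j$, where $j\leq d$. Any two sets of measure at least $\frac1q$ are at Hamming distance at most $t(d,q)$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the two sets and let $h(x)$ be the Hamming distance from $x$ to $A$. Put $s=\sqrt{(d/2)\ln q}$. By \eqref{eq:McD},
\[
\tfrac1q\leq\Pr(h\leq0)\leq e^{-2(\E h)^2/d},
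\]
so $\E h\leq s$. Let $\delta$ be the minimum of $h$ on $B$. If $\delta>\E h$, then in the same way $\frac1q\leq\Pr(h\geq\delta)\leq e^{-2(\delta-\E h)^2/d}$, so $\delta-\E h\leq s$. In either case $\delta\leq 2s=\sqrt{2d\ln q}$, and $\delta$ is an integer.
\end{proof}

\section{Lower bound on the chromatic number of graphs}\label{sec:graphs}

\begin{theorem}\label{thm:graphs}
If $\cA$ carries a $(d,d+1)$-family, then $\chi(G(\cA))\geq d+2$.
\end{theorem}

\begin{proof}
Suppose that $V$ is partitioned into independent sets $A_1,\dots,A_{d+1}$, and let
\[
F_a(y)=\mu_y(A_a)-\mu_y(-A_a).
\]
Each $F_a$ is continuous and satisfies $F_a(-y)=-F_a(y)$. So there is $y\in X$ with $F_1(y)=\dots=F_d(y)=0$. The sets $-A_a$ also partition $V$, so the functions $F_1,\dots,F_{d+1}$ sum to zero. Hence $F_{d+1}(y)=0$ as well.

Choose $a$ with $\mu_y(A_a)\geq\frac1{d+1}$. Then $\mu_y(-A_a)\geq\frac1{d+1}$ too. As $\mu_y$ is $(d+1)$-linked, there are $u,v\in A_a$ such that $u$ is close to $-v$. Thus $uv$ is an edge inside $A_a$, a contradiction.
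\end{proof}

\section{Balanced and circular coloring of signed graphs}\label{sec:signed}

\begin{theorem}\label{thm:balanced}
If $\cA$ carries a $(d,2d)$-family, then $\chi_b(\widehat G(\cA))\geq d+1$.
\end{theorem}

\begin{proof}
Suppose that $d$ balanced sets cover $\widehat G(\cA)$. For the $a$-th set, choose the representatives so that all induced edges are positive, and call the resulting subset $A_a\subseteq V$. Then no element of $A_a$ is close to an element of $-A_a$, and the $2d$ sets $\pm A_a$ cover $V$.

By the Borsuk--Ulam property there is $y$ with $\mu_y(A_a)=\mu_y(-A_a)$ for every $a$. For some $a$ this common value is at least $\frac1{2d}$. This contradicts the fact that $\mu_y$ is $2d$-linked.
\end{proof}

For even $d$ we obtain a stronger conclusion. The case $d=2$ gives the value $6$ in the question of \cite{NPW26}. The alternating pattern in the proof is the one familiar from the zig-zag theorem of Simonyi and Tardos \cite{ST06}.

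\begin{theorem}\label{thm:circular}
If $d\geq2$ is even and $\cA$ carries a $(d,4d+4)$-family, then $\chi_c(\widehat G(\cA))\geq 2d+2$.
\end{theorem}

\begin{proof}
Put $s=d+1$, and suppose that $\phi$ is a circular $r$-coloring with $r<2s$. Extend $\phi$ to all of $V$ by $\phi(-v)=\phi(v)+\frac12$. Then close elements have colors at distance at most $\frac12-\frac1r$, which is less than $\frac d{2s}$. Since each $\mu_y$ is $4s$-linked, the image measures $\nu_y=\phi_*\mu_y$ satisfy:
\begin{quote}
$(*)$ Any two subsets of $\R/\Z$ of $\nu_y$-measure at least $\frac1{4s}$ are at distance less than $\frac d{2s}$.
\end{quote}

For $j\in\Z$ let $I_j=[\frac j{2s},\frac{j+1}{2s})$, and let $m_j(y)$ be the $\nu_y$-measure of the image of $I_j$ in $\R/\Z$. Then $m_{j+2s}=m_j$ and $m_j(-y)=m_{j+s}(y)$. Hence the functions
\[
D_a(y)=m_{2a}(y)-m_{2a+s}(y),\qquad a=0,\dots,d,
\]
satisfy $D_a(-y)=-D_a(y)$. Applying the Borsuk--Ulam property to $(D_a-D_0)_{a=1}^d$, we find $y$ at which all the $D_a$ take the same value $D$. Replacing $y$ by $-y$ if necessary, we may assume $D\geq0$. As $s$ is odd, the indices $2a$ run through the even residues modulo $2s$, and the indices $2a+s$ through the odd ones.

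Suppose that $m_{2a+s}(y)\geq\frac1{4s}$ for some $a$. Then also $m_{2a}(y)\geq\frac1{4s}$. But these two arcs are antipodal, so their distance is $\frac12-\frac1{2s}=\frac d{2s}$, contrary to $(*)$. Therefore
\[
1=\sum_{a=0}^{d}\bigl(2m_{2a+s}(y)+D\bigr)<\tfrac12+sD,
\]
and so $m_{2a}(y)\geq D>\frac1{2s}$ for every $a$.

Let $p_a\in I_{2a}$ be a median of $\nu_y$ restricted to that arc, chosen so that $p_{a+s}=p_a+1$. Then
\[
\sum_{a=0}^{s-1}(p_{a+d/2}-p_a)=\frac d2,
\]
so $p_{a+d/2}-p_a\geq\frac d{2s}$ for some $a$. Consider the sets
\[
\{\alpha\in I_{2a}:\alpha\leq p_a\}\qquad\text{and}\qquad\{\beta\in I_{2a+d}:\beta\geq p_{a+d/2}\}.
\]
Each has measure more than $\frac1{4s}$. Their elements satisfy $\frac d{2s}\leq\beta-\alpha<\frac{d+1}{2s}=\frac12$, so their distance on the circle is at least $\frac d{2s}$. This contradicts $(*)$.
\end{proof}

\section{Examples}\label{sec:examples}

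\subsection{Sequences with few sign changes}

For integers $M>t\geq1$ and $d\geq1$, let $V$ be the set of sequences $x\in\{-1,+1\}^M$ with at most $d$ indices $j$ such that $x_j\neq x_{j+1}$. The involution is negation, and two sequences are close if they differ in at most $t$ positions. We denote this antipodal system by $\cA(M,d,t)$. In its graph, two sequences are adjacent when they agree in at most $t$ positions.

This family contains the classical examples. Take $d=2$, $t=1$ and $M=2k+1$, and keep only the edges between sequences that agree in exactly one position. The result consists of two copies of $M_k(C_{2k+1})$.

\begin{proposition}\label{prop:sequences}
The system $\cA(M,d,t)$ has the following properties.
\begin{itemize}
\item It has $2\sum_{i=0}^{d}\binom{M-1}{i}$ elements.
\item Its width is at least $M/t$.
\item If $q\geq2$ and $t\geq t(d,q)$, then it carries a $(d,q)$-family.
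\end{itemize}
\end{proposition}

\begin{proof}
A sequence is determined by its first term and the positions of its sign changes, which gives the first item. The second holds because $x$ and $-x$ differ in all $M$ positions.

For the third, let $y=(y_0,\dots,y_d)\in S^d$. Cut $[0,M]$ into consecutive intervals of lengths $My_0^2,\dots,My_d^2$. Let $h_y$ be the step function equal to the sign of $y_i$ on the $i$-th interval, ignoring intervals of length zero. For $j=1,\dots,M$ put
\[
p_j(y)=\int_{j-1}^{j}h_y\ \in[-1,1].
\]
Each $p_j$ is continuous and $p_j(-y)=-p_j(y)$. Let $\mu_y$ be the law of a random sequence $x$ whose terms are independent signs with $\E x_j=p_j(y)$. Then $\mu_y$ is continuous in $y$ and $\mu_{-y}(A)=\mu_y(-A)$.

If $\mu_y(x)>0$, then for each $j$ the function $h_y$ takes the value $x_j$ on a subinterval of $(j-1,j)$. So $x$ has no more sign changes than $h_y$, that is, at most $d$. Hence $\mu_y$ is supported on $V$.

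Finally, at most $d$ of the intervals $(j-1,j)$ contain a cut point, and $p_j(y)=\pm1$ for all other $j$. Thus at most $d$ terms of $x$ are random. By Lemma~\ref{lem:linked}, $\mu_y$ is $q$-linked.
\end{proof}

We use the following estimate. If $N\geq 0$ is an integer and $N'\geq\max\{N,d\}$ is real, then
\begin{equation}\label{eq:binom}
\sum_{i=0}^{d}\binom Ni\leq\Bigl(\frac{N'}{d}\Bigr)^{d}\Bigl(1+\frac d{N'}\Bigr)^{N}\leq\Bigl(\frac{eN'}{d}\Bigr)^{d}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d,k\geq1$ and $t=\lfloor\sqrt{2d\ln(d+1)}\rfloor$. The graph of $\cA((2k-1)t+1,d,t)$ has chromatic number at least $d+2$, odd girth at least $2k+1$, and
\[
2\sum_{i=0}^{d}\binom{(2k-1)t}{i}
\]
vertices. In particular, for every odd $g\geq\max\{3,\sqrt d\}$,
\[
n(d+2,g)\leq 2\left(e\,g\sqrt{\frac{2\ln(d+1)}{d}}\right)^{d}.
\]
\end{theorem}

\begin{proof}
The order is given by Proposition~\ref{prop:sequences}. By the same proposition the width exceeds $2k-1$, so the odd girth is at least $2k+1$ by Observation~\ref{obs:girth}. The system carries a $(d,d+1)$-family, so Theorem~\ref{thm:graphs} gives the chromatic number. For the last claim, write $g=2k+1$ and apply \eqref{eq:binom} with $N'=g\sqrt{2d\ln(d+1)}\geq d$.
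\end{proof}

\begin{corollary}\label{cor:Myc}
The ratio of $n(d+2,2k+1)$ to the order \eqref{eq:Myc} of the iterated generalized Mycielski graph is at most $(d!)^{-1/2+o(1)}$ as $d\to\infty$, uniformly in $k\geq\sqrt d$. This ratio is less than $1$ for all $d\geq350$ and $k\geq4$.
\end{corollary}

\begin{proof}
Since $2k+1\leq3k$, for $k\geq\sqrt d$ the ratio is at most $(3e\sqrt{2\ln(d+1)/d})^d$. For $d\geq350$ we have $8e^2\ln(d+1)\leq d$, so $t\leq\frac d{2e}$. For $k\geq4$ we may then apply \eqref{eq:binom} with $N'=\frac{(2k-1)d}{2e}\geq d$. This bounds the order in Theorem~\ref{thm:main} by $2(k-\frac12)^d$.
\end{proof}

\begin{theorem}\label{thm:signedmain}
For all integers $d\geq1$ and $k\geq\max\{3,\sqrt d\}$ there is a signed graph of negative girth at least $k$ and balanced chromatic number at least $d+1$ on at most
\[
\left(e\,k\sqrt{\frac{2\ln(4d+4)}{d}}\right)^{d}
\]
vertices. If $d$ is even, its circular chromatic number is at least $2d+2$.
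\end{theorem}

\begin{proof}
Take $t=t(d,4d+4)$ and the signed graph of $\cA((k-1)t+1,d,t)$. By Proposition~\ref{prop:sequences} it has $\sum_{i\leq d}\binom{(k-1)t}{i}$ vertices, and the system has width at least $k$ and carries a $(d,4d+4)$-family. Such a family is also a $(d,2d)$-family. Now apply Observation~\ref{obs:girth}, Theorems~\ref{thm:balanced} and~\ref{thm:circular}, and \eqref{eq:binom} with $N'=k\sqrt{2d\ln(4d+4)}$.
\end{proof}

For comparison, the results of \cite{ABHK} show that a signed graph of negative girth $k$ and balanced chromatic number $d+1$ has at least about $(k/2)^d/d!$ vertices.

\subsection{Riemannian manifolds}

The sphere can be replaced by any manifold with the Borsuk--Ulam property. Let $N$ be a closed connected Riemannian manifold of dimension $d$, and let $\widetilde N\to N$ be a double cover, with the lifted metric and with deck transformation $y\mapsto-y$. Assume that $\widetilde N$ has the Borsuk--Ulam property in dimension $d$. This holds, for instance, if the class $w\in H^1(N;\Z_2)$ of the cover satisfies $w^d\neq0$. Let
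\[
L=\min_{y\in\widetilde N}\dist(y,-y).
\]
This is the length of a shortest loop of $N$ that does not lift to a loop.

\begin{theorem}\label{thm:manifold}
For every such manifold,
\[
\limsup_{g\to\infty}\frac{n(d+2,g)}{g^d}\leq 2\bigl(\pi e\ln(d+1)\bigr)^{d/2}\,\frac{\vol(N)}{L^d}.
\]
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,\frac1{10})$ and put $t=t(d,d+1)$. We embed $N$ in an $\ell^1$-space, enlarge it, and use the lattice cubes that it meets as vertices.

\emph{The embedding.} By Nash's theorem \cite{N56}, we may assume that $N$ is isometrically embedded in a Euclidean space. Let $u_1,u_2,\dots$ be independent standard Gaussian vectors in that space. By the law of large numbers, almost surely
\[
\frac1m\sum_{j\leq m}|\langle u_j,v\rangle|\to\sqrt{2/\pi}\qquad\text{and}\qquad\frac1m\sum_{j\leq m}\langle u_j,v\rangle^2\to1
\]
uniformly over unit vectors $v$. So we can fix $m>d$ and $u_1,\dots,u_m$ such that the linear map
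\[
\Phi(v)=\frac{(1+\varepsilon)\sqrt{\pi/2}}{m}\bigl(\langle u_j,v\rangle\bigr)_{j\leq m}
\]
satisfies, for all $v$,
\[
\|\Phi(v)\|_1\geq(1+\tfrac\varepsilon2)|v|\qquad\text{and}\qquad\|\Phi(v)\|_2\leq(1+2\varepsilon)\sqrt{\frac{\pi}{2m}}\,|v|.
\]
In particular $\Phi$ is injective, and $\Sigma=\Phi(N)$ is a smooth submanifold of $\R^m$. For nearby points of $N$ the ratio of chord length to intrinsic distance tends to $1$ uniformly. So there is $\rho\in(0,\varepsilon L)$ such that
\begin{equation}\label{eq:chord}
\|\Phi(p)-\Phi(p')\|_1\geq\dist(p,p')\qquad\text{whenever }p,p'\in N\text{ and }\dist(p,p')\leq\rho .
\end{equation}
From now on $g\to\infty$, and we set $\lambda=\frac{gt}{(1-\varepsilon)L}$.

\emph{Counting cubes.} Let $Q=[0,1]^m$. The orthogonal projection of $Q$ to a subspace of dimension $m-d$ is a zonotope. Its volume is the sum of the absolute values of $\binom md$ determinants, whose squares sum to $1$ by the Cauchy--Binet formula. So this volume is at most $\binom md^{1/2}$.

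Let $\eta=1/\lambda$. If $x\in\Sigma+\eta Q$ and $\sigma$ is the point of $\Sigma$ nearest to $x$, then $x-\sigma$ lies within $O(\eta^2)$ of the projection of $\eta Q$ to the normal space at $\sigma$. In normal coordinates around $\Sigma$ the volume element is $1+O(\eta)$. Integrating over $\Sigma$ and rescaling by $\lambda$, we get
\[
\vol_m(\lambda\Sigma+Q)\leq(1+o(1))\,\lambda^d\binom md^{1/2}\vol_d(\Sigma)\leq(1+o(1))K\lambda^d,
\]
where
\[
K=\frac{(1+2\varepsilon)^d(\pi/2)^{d/2}}{\sqrt{d!}}\,\vol(N).
\]

For $\xi\in Q$, let $W$ be the set of $z\in\Z^m$ such that the cube $z+Q$ meets $\lambda\Sigma+\xi$. The average of $|W|$ over $\xi$ is $\vol_m(\lambda\Sigma+Q)$. Also, for almost every $\xi$ no point of $\lambda\Sigma+\xi$ has $d+1$ integer coordinates, because the projection of $\Sigma$ to any $d+1$ coordinates has measure zero. Fix such a $\xi$ with $|W|\leq(1+o(1))K\lambda^d$, and put $\Psi=\lambda\Phi+\xi$. For each $z\in W$ choose $p_z\in N$ with $\Psi(p_z)\in z+Q$.

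\emph{The antipodal system.} Let $V$ consist of the pairs $(z,y)$, where $z\in W$ and $y$ is one of the two lifts of $p_z$. Put $-(z,y)=(z,-y)$. Declare $(z,y)$ and $(z',y')$ close if
\[
\|z-z'\|_1\leq t\qquad\text{and}\qquad\dist(y,y')\leq\rho/2 .
\]
Since $\rho<L$, this is an antipodal system $\cA$, and it has $2|W|$ elements.

\emph{The measures.} By compactness, there is $\delta\in(0,\frac12)$ with two properties. First, no point of $\Psi(N)$ has $d+1$ coordinates within $\delta$ of an integer. Second, every lattice cube within $\ell^\infty$-distance $\delta$ of $\Psi(N)$ meets $\Psi(N)$.

Let $y\in\widetilde N$ lie over $p\in N$. Take $U$ uniform in $[-\delta,\delta]^m$, and let $z=\lfloor\Psi(p)+U\rfloor$, rounding each coordinate down. By the second property $z\in W$. By the first, at most $d$ coordinates of $z$ are random. These are independent, and each takes two consecutive values.

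We have $\|\Phi(p)-\Phi(p_z)\|_\infty\leq2/\lambda$. As $\Phi$ embeds the compact space $N$, for large $g$ this forces $\dist(p,p_z)\leq\rho/4$. So exactly one lift $y_z$ of $p_z$ is within $\rho/4$ of $y$, and the other is at distance at least $L-\rho/4$. Let $\mu_y$ be the law of $(z,y_z)$.

The law of $z$ is continuous in $p$, and $y_z$ is locally constant in $y$ wherever $z$ has positive probability. Hence $\mu_y$ is continuous in $y$. Clearly $\mu_{-y}(A)=\mu_y(-A)$. Two elements in the support of $\mu_y$ are close as soon as their first components differ in at most $t$ coordinates. By Lemma~\ref{lem:linked}, $\mu_y$ is $(d+1)$-linked. Theorem~\ref{thm:graphs} now gives $\chi(G(\cA))\geq d+2$.

\emph{The width.} Let $(z_0,y_0),\dots,(z_\ell,y_\ell)$ be a chain with $y_\ell=-y_0$. Put $i_0=0$. As long as it exists, let $i_{j+1}$ be the first index after $i_j$ for which
\[
D_j=\dist(y_{i_j},y_{i_{j+1}})\geq\rho/2 .
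\]
Then $D_j\leq\rho$ for each $j$, and $\sum_jD_j\geq L-\rho/2$ by the triangle inequality. Since $\rho<L/2$, the number $D_j$ is also the distance between the corresponding points of $N$. By \eqref{eq:chord},
\[
(i_{j+1}-i_j)\,t\ \geq\ \|z_{i_{j+1}}-z_{i_j}\|_1\ \geq\ \lambda D_j-m\ \geq\ \Bigl(\lambda-\frac{2m}{\rho}\Bigr)D_j .
\]
Summing over $j$ gives $\ell t\geq(\lambda-2m/\rho)(1-\frac\varepsilon2)L$. For large $g$ this is at least $gt$. So $G(\cA)$ has odd girth at least $g$ by Observation~\ref{obs:girth}.

We conclude that
\[
\limsup_{g\to\infty}\frac{n(d+2,g)}{g^d}\leq 2K\Bigl(\frac{t}{(1-\varepsilon)L}\Bigr)^{d}.
\]
Finally, $d!\geq(d/e)^d$ gives $t^d/\sqrt{d!}\leq(2e\ln(d+1))^{d/2}$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

Since $2\sqrt{\pi e}<6$, Theorem~\ref{thm:manifold} turns lower bounds for graphs into systolic inequalities.

\begin{corollary}\label{cor:systolic}
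Suppose that $\limsup_{g\to\infty}n(d+2,g)/g^d\geq\Lambda^{-d}$. Then every manifold as above satisfies
\[
L\leq 6\Lambda\sqrt{\ln(d+1)}\;\vol(N)^{1/d}.
\]
\end{corollary}

The best systolic inequality known to us has the form $L=O(d)\vol(N)^{1/d}$ \cite{N22,ABHK}. The round projective space shows that the factor cannot be of smaller order than $\sqrt d$; see \cite{G10} for a discussion. With $\Lambda=4d$ from \eqref{eq:KST}, Corollary~\ref{cor:systolic} recovers the known inequality up to a factor $O(\sqrt{\log d})$. A lower bound with $\Lambda=d^{1-\varepsilon}$ would improve it by a power of $d$. If Theorem~\ref{thm:main} is optimal up to a factor exponential in $d$, then we may take $\Lambda=O(\sqrt{d/\log d})$, and the optimal inequality $L=O(\sqrt d)\vol(N)^{1/d}$ follows.

\section{Remarks}

The graphs of Theorem~\ref{thm:main} cannot be made much smaller by decreasing $t$. This follows from a Hadamard coloring, used for generalized Kneser graphs by Balogh, Cherkashin and Kiselev \cite{BCK19}.

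\begin{proposition}\label{prop:hadamard}
If $M\geq2t^2$, then the graph of $\cA(M,d,t)$ is $4t^2$-colorable.
\end{proposition}

\begin{proof}
Let $s$ be a power of $2$ with $t^2<s\leq2t^2$, and let $H$ be a Hadamard matrix of order $s$. For a vertex $x$, let $x'$ consist of its first $s$ terms. Since $\|Hx'\|_2^2=s^2$, some row $h$ of $H$ satisfies $|\langle h,x'\rangle|\geq\sqrt s>t$. Color $x$ by such a row together with the sign of $\langle h,x'\rangle$. This uses at most $2s\leq4t^2$ colors. If $x$ and $y$ have the same color, then $|\langle h,x'+y'\rangle|>2t$. So they agree in more than $t$ positions and are not adjacent.
\end{proof}

Thus, for large $M$, the least $t$ giving chromatic number at least $d+2$ lies between $\sqrt d/2$ and $\sqrt{2d\ln(d+1)}$. We end with three questions.

\begin{problem}
Is there a constant $C$ such that $n(d+2,g)\leq(Cg/\sqrt d)^d$ for all $d$ and all sufficiently large $g$?
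\end{problem}

\begin{problem}
Is $\liminf_{g\to\infty}n(d+2,g)/g^d\geq d^{-d/2-o(d)}$ as $d\to\infty$?
\end{problem}

\begin{problem}
What is the least $c$ for which iterated generalized Mycielski graphs are not asymptotically the smallest $c$-chromatic graphs of given odd girth? Theorem~\ref{thm:main} shows that it is at most $352$. Whether it equals $4$ is the open problem of Van Ngoc and Tuza.
\end{problem}

\end{document}
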